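\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp regularity for dynamical restriction]{The sharp regularity
threshold for dynamical restriction and dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how smooth a time-independent potential, with no decay at
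infinity, has to be for its Schr\"odinger propagator to satisfy the
restriction estimates of the Fourier transform on $L^p(\R^d)$ and the
$L^p\to L^{p'}$ dispersive estimate on bounded time intervals. In dimension
$d\geq2$ the sharp H\"older threshold is $(d-1)(2/p-1)$. For $p=1$ this is
one derivative less than the Sj\"ostrand class requires, and unbounded
potentials are allowed. For arbitrary separated arrays of Coulomb
singularities in $\R^3$ both estimates hold for every $1<p\leq2$, and they
can fail for $p=1$. The proof conjugates the Hamiltonian to an operator
which produces only elastic collisions between wave packets, and dominates
its propagator by a linear Boltzmann evolution.
\end{abstract}
\subjclass[2020]{35Q41, 42B10, 42B35, 35J10}
\keywords{Restriction estimates, dispersive estimates, rough potentials,
Wiener amalgam spaces, Coulomb singularities}
\maketitle

\section{Introduction and discussion of the main results}

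At any time $t\neq0$, the free Schr\"odinger propagator differs from the
Fourier transform $\cF$ only by a dilation and two quadratic phase factors.
It therefore inherits the Hausdorff--Young inequality and every restriction
theorem. This paper asks how rough a potential can be before these
properties are lost.

Let $H_0=-\frac12\Delta$ in $\rd$, $H=H_0+V$ and $U(t)=e^{-itH}$. For
$1\leq p\leq2$ consider the estimates
\begin{align}
\|\cF(\varphi U(t)f)\|_{L^p}&\leq C|t|^{-d(\frac2p-1)}\|f\|_{L^p},
\tag{R$_p$}\label{R}\\
\|U(t)f\|_{L^{p'}}&\leq C|t|^{-d(\frac1p-\frac12)}\|f\|_{L^p}.
\tag{D$_p$}\label{D}
\end{align}
We say that they \emph{hold} if, for every $T>0$ and $\varphi\in\cS(\rd)$,
they are valid with one constant $C$ for all $0<|t|\leq T$ and
$f\in\cS(\rd)$. The second is the usual dispersive estimate. The first was
singled out by Nicola \cite{N}, who observed that it yields a
\emph{dynamical restriction principle}: if $\nu$ is a compactly supported
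measure and $\cF:L^p\to L^q(\nu)$ is bounded, then so is
$U(t):L^p\to L^q(\nu)$. Indeed, one takes $\varphi=1$ on the support of $\nu$.

Dispersion for decaying potentials has a large literature; see
\cite{JSS,RS}, the counterexample in \cite{GV}, and \cite{Y,GJZ} for Coulomb
singularities. Much less is known without decay, which is the situation in
a solid. Fujiwara \cite{Fu} treated smooth potentials for short times. The
roughest general class for which we know of such estimates is the
Sj\"ostrand class $M^{\infty,1}$; see \cite{CGNR,NT} for the structure of
the propagator and \cite[Theorem 1.5]{N} for \eqref{R}. Its members are
bounded and continuous, and it contains the H\"older space $C^s(\rd)$ only
for $s>d$. A fuller study of nonsmooth Hamiltonians is left in \cite{N} for
the future. We show that the Sj\"ostrand class is not the true limit for
time-independent potentials, and we find the limit.

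\subsection{Potentials below the Sj\"ostrand class}
Let $M^\infty_s(\rd)$ be the space of distributions $V$ whose local Fourier
transforms decay like $\jb{\xi}^{-s}$, uniformly in position (see Section
\ref{sec:not}). It contains $C^s$, and it is contained in $M^{\infty,1}$
only for $s>d$.

\begin{theorem}\label{thm1}
Let $d\geq1$, $s>d-1$, and let $V\in M^\infty_s(\rd)$, not necessarily
real. Then $-iH$ generates a group $U(t)$ on $L^2(\rd)$. For $T>0$ and
$1\leq p\leq q\leq\infty$,
\begin{equation}\label{eq:amalgam}
\|U(t)f\|_{W^{p,q}}\leq C|t|^{-d(\frac1p-\frac1q)}\|f\|_{W^{q,p}},
\qquad 0<|t|\leq T,\ f\in\cS(\rd).
\end{equation}
Moreover \eqref{R} and \eqref{D} hold for every $1\leq p\leq2$. The
constants depend on $V$ only through an upper bound for $\|V\|_{M^\infty_s}$.
\end{theorem}

Here $W^{p,q}$ are the Wiener amalgam spaces and $H$ is defined as a form
sum. The theorem allows, for instance, a singularity $|x-a|^{-\alpha}$,
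$\alpha<1$, at every point $a$ of a lattice.

\subsection{The threshold for a given exponent}
Let $\Delta_j$, $j\geq0$, be the Littlewood--Paley projections. Denote by
$\cB^s_r$ the space of $V\in\cS'(\rd)$ such that
\[
\sup_{j\geq0}\ \sup_{x\in\rd}\ 2^{js}\|\Delta_jV\|_{L^r(B(x,1))}<\infty.
\]
It contains $C^s$ and the uniformly local Sobolev space with $s$
derivatives in $L^r$. Put
\[
s_p=(d-1)\Big(\frac2p-1\Big).
\]

\begin{theorem}\label{thm2}
Let $1\leq p<2$.
\begin{itemize}
\item[(a)] If $s>s_p$, then \eqref{R} and \eqref{D} hold for every real
$V\in C^s(\rd)$, and more generally for every real $V\in\cB^s_r$, where
$\frac1r=\frac2p-1$.
\item[(b)] Let $d\geq2$. Suppose that $0<s<s_p$, or that $p=1$ and $s=d-1$.
There is a real $V\in C^s(\rd)$, vanishing at infinity, such that $U(1)$ is
unbounded from $L^p(\rd)$ to $L^{p'}(B(0,1))$. In particular, \eqref{R} and
\eqref{D} both fail. If $p<\frac{2d}{d+1}$, one can also arrange that
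$U(1)$ is unbounded from $L^p(\rd)$ to $L^q(S^{d-1})$, where
$q=\frac{d-1}{d+1}p'$.
\end{itemize}
\end{theorem}

The threshold is thus sharp for each individual estimate on the critical
line of the restriction problem for the sphere. For example, for $d\geq2$
the dynamical Stein--Tomas estimate
\[
\|U(t)f\|_{L^2(S^{d-1})}\leq C_t\|f\|_{L^{2(d+1)/(d+3)}},\qquad t\neq0,
\]
holds for all real $V\in C^s$ if $s>\frac{2(d-1)}{d+1}$, and fails for some
of them if $0<s<\frac{2(d-1)}{d+1}$. Two derivatives suffice in every
dimension.

\subsection{Infinitely many Coulomb singularities}
A Coulomb singularity has exactly the regularity $s=d-1$ excluded from
Theorem \ref{thm1}. Let $\Lambda\subset\R^3$ be any set whose points have
mutual distances bounded below, and let
$\varrho(x)=\min\{1,\operatorname{dist}(x,\Lambda)\}$. Consider real
functions $V\in C^3(\R^3\setminus\Lambda)$ with
\begin{equation}\label{eq:coul}
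|\partial^\alpha V(x)|\leq C\varrho(x)^{-1-|\alpha|},\qquad|\alpha|\leq3.
\end{equation}
This covers the screened potentials of crystals, alloys and amorphous media,
\begin{equation}\label{eq:yuk}
V_Z(x)=\sum_{a\in\Lambda}Z_aY(x-a),\qquad
Y(x)=\frac{e^{-|x|}}{4\pi|x|},\qquad Z\in\ell^\infty(\Lambda;\R).
\end{equation}

\begin{theorem}\label{thm3}\
\begin{itemize}
\item[(a)] Under assumption \eqref{eq:coul}, the estimates \eqref{R} and
\eqref{D} hold for every $1<p\leq2$.
\item[(b)] There are a lattice $\Lambda$ and bounded real charges $Z_a$ for
which the propagator $U(1)$ of \eqref{eq:yuk} is unbounded from $L^1(\R^3)$
to $L^\infty(B(0,1))$. Hence both estimates fail for $p=1$.
\end{itemize}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[1)] Time independence is essential. By Lemma \ref{lem:lens} with
$d'=d$, neither estimate is uniform over bounded sets of potentials in
$L^\infty_tC^s_x$ when $0<s<d(\frac2p-1)$.
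\item[2)] We do not settle the equality case $s=s_p$ for $1<p<2$, or the
case $p=1$ for periodic charges in \eqref{eq:yuk}. Unlike \cite{N}, we do
not add a smooth potential that grows at infinity.
\end{itemize}
\end{remark}

\subsection{Strategy of the proof}
The potential changes the momentum of a wave packet by $\zeta$ with
amplitude at most $\jb{\zeta}^{-s}$. The Sj\"ostrand condition asks this
amplitude to be integrable over $\rd$. A static potential conserves energy,
so it should be enough to integrate over a sphere, which requires only
$s>d-1$. We make this precise in three steps:
\[
\begin{gathered}
\textit{Similarity of $H$ to an operator with elastic collisions only}\\
\Downarrow\\
\textit{Domination of $U(t)$ by a linear Boltzmann evolution}\\
\Downarrow\\
\textit{Dispersion in Wiener amalgam spaces, hence restriction.}
\end{gathered}
\]
The last step is delicate, because the allowed changes of momentum depend on
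the momentum itself and could bring many packets back to the same point. We
rule this out by a small ball estimate for random flights.

The passage from amalgam estimates to restriction is taken from \cite{N}.
The similarity is built by Friedrichs' method \cite{Fr}; the separation of
resonant and nonresonant transitions is also familiar from the gauge
transform for periodic operators \cite{PS}. The counterexamples refocus a
wave by matching the phase of the first Born term, an idea used in
\cite{GV}. We combine it with a high velocity limit, in the spirit of
\cite{EW}, in which a static potential in $\rd$ acts as a time-dependent
one in $\R^{d-1}$.

\section{Notation and preliminaries}\label{sec:not}

\subsection{Notation}
We write $\jb{x}=(1+|x|^2)^{1/2}$, $U_0(t)=e^{-itH_0}$ and $N=d+1$. The
Sobolev spaces based on $L^2$ are denoted by $H^k$. The norm of $C^s$
includes the supremum norm; for integer $s$, $C^s$ consists of the functions
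with bounded continuous derivatives up to order $s$. In any dimension,
$\phi$ denotes a smooth function with values in $[0,1]$, supported in
$B(0,1)$ and equal to $1$ on $B(0,1/2)$.

Fix a real $\psi\in C^\infty_c((-1,1)^d)$ with
$\sum_{m\in\Z^d}\psi(\xi-m)^2=1$, and put $P_m=\psi(D-m)$, where
$D=-i\nabla$. Thus $\sum_mP_m^2=I$.

\subsection{Modulation and Wiener amalgam spaces}
For $g\in\cS(\rd)\setminus\{0\}$ let
$\cV_gf(x,\xi)=\cF\big(f\,\overline{g(\cdot-x)}\big)(\xi)$, and set
\[
\|f\|_{M^\infty_s}=\sup_{x,\xi}\jb{\xi}^s|\cV_gf(x,\xi)|,\qquad
\|f\|_{W^{p,q}}=\|\cV_gf\|_{L^q_x(L^p_\xi)}.
\]
Replacing $g$ by another window $h$ multiplies these norms by at most a
Schwartz seminorm of $h$; see \cite[Chapter 11]{G}. We use the standard
equivalent norm
\[
\|f\|_{W^{p,q}}\asymp\big\|\,\|(P_mf(x))_m\|_{\ell^p}\big\|_{L^q_x}.
\]
It shows that $L^1\subset W^{\infty,1}$ and $W^{1,\infty}\subset L^\infty$.
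A window with compactly supported Fourier transform shows that
$\cB^s_1\subset M^\infty_s$. We also need the transference principle
\cite[Proposition 3.1]{N}: for $1\leq p\leq2$ and $\varphi,f\in\cS(\rd)$,
\begin{equation}\label{eq:transf}
\|\cF(\varphi Af)\|_{L^p}\leq
C_\varphi\|A\|_{W^{p',p}\to W^{p,p'}}\|f\|_{L^p}.
\end{equation}

\subsection{Almost diagonal operators}
Until the end of Section \ref{sec:prop} we assume $d-1<s<d$. This is enough
for Theorem \ref{thm1}, since $M^\infty_s$ decreases with $s$.

For a continuous operator $A:\cS\to\cS'$, put $A_{mn}=P_mAP_n$ and let
$A_{mn}(x,y)$ be its kernel. For $\sigma\geq0$, let $\cA^\sigma$ be the
Banach space defined by the norm
\[
\|A\|_\sigma=\sup_{m,n,x,y}\jb{m-n}^\sigma\jb{x-y}^N|A_{mn}(x,y)|.
\]
We record four properties.

\emph{Potentials.} Multiplication by $V\in M^\infty_s$ satisfies
$\|V\|_s\lesssim\|V\|_{M^\infty_s}$. Indeed, $|V_{mn}(x,y)|$ equals
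$|\cV_hV(y,m-n)|$ with
$\overline h=\check\psi(x-y-\cdot)\,\check\psi$, and every Schwartz
seminorm of $h$ is $O(\jb{x-y}^{-N})$.

\emph{Continuity.} If $\sigma>d$, Young's inequality shows that the elements
of $\cA^\sigma$ are bounded on every $W^{p,q}$, and so on $L^2=W^{2,2}$.
Since $\jb{m-n}^{-s}\lesssim\jb{m-n}^{-s-1}(\jb m+\jb n)$, we also have
\begin{equation}\label{eq:form}
|\jb{Af,h}|\lesssim\|A\|_s
\big(\|f\|_{H^1}\|h\|_{L^2}+\|f\|_{L^2}\|h\|_{H^1}\big).
\end{equation}
When $V$ obeys a bound of this form, we define $H$ on the domain
$\{f\in H^1:(H_0+V)f\in L^2\}$. Then $H+\lambda$ is injective for large
$\lambda>0$, and $H$ is self-adjoint if $V$ is real.

\emph{Products.} We have $(AA')_{mn}=\sum_lA_{ml}A'_{ln}$. Moreover
$\jb\cdot^{-\sigma}*\jb\cdot^{-\sigma'}\lesssim\jb\cdot^{-\sigma}$, on $\rd$
and on $\Z^d$, whenever $0\leq\sigma\leq\sigma'$ and $\sigma'>d$. Hence
\begin{equation}\label{eq:prod}
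\|AA'\|_\sigma+\|A'A\|_\sigma\lesssim\|A\|_\sigma\|A'\|_{s+1},
\qquad\sigma\in\{s,s+1\}.
\end{equation}

\emph{Schur multipliers.} Let $a(\xi,\eta)$ be smooth and bounded together
with all its derivatives. Denote by $a\circ A$ the operator obtained by
multiplying the kernel of $\cF A\cF^{-1}$ by $a$. Then
\begin{equation}\label{eq:schur}
|(a\circ A)_{mn}(x,y)|\lesssim a^*_{mn}\,\|A\|_s\,\jb{m-n}^{-s}\jb{x-y}^{-N},
\end{equation}
where $a^*_{mn}$ is the $C^k$ norm of $a$ on $(m,n)+[-2,2]^{2d}$ and
$k=k(d)$. To see this, cut $a$ off to that cube and expand it in a Fourier
series $\sum_{\alpha,\beta\in\Z^d}c_{\alpha\beta}
e^{i\alpha\cdot\xi+i\beta\cdot\eta}$. The kernel in \eqref{eq:schur} is
then $\sum c_{\alpha\beta}A_{mn}(x+\alpha,y-\beta)$, and
$\sum|c_{\alpha\beta}|\jb\alpha^N\jb\beta^N\lesssim a^*_{mn}$.

\section{Reduction to elastic collisions}

For $L_1\geq1$ define the collision kernel
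\begin{equation}\label{eq:kappa}
\kappa(m,n)=\jb{m-n}^{-s}\,\one_{\{||m|-|n||\leq L_1\}}.
\end{equation}
A spherical shell of thickness $2L_1$ has $O(L_1R^{d-1})$ lattice points in
any ball of radius $R\geq1$. As $s>d-1$, it follows that
\begin{equation}\label{eq:rate}
\sup_n\sum_m\kappa(m,n)=\sup_m\sum_n\kappa(m,n)\lesssim L_1.
\end{equation}
The same bound holds with integrals in place of sums.

\begin{proposition}\label{pro:normal}
Let $\|V\|_{M^\infty_s}\leq M$. There are an operator $\Omega$, with
$\Omega,\Omega^{-1}\in\cA^{s+1}$, and a bounded operator $B$ on $L^2$ such
that
\[
H=\Omega(H_0+B)\Omega^{-1},\qquad
|B_{mn}(x,y)|\leq C\kappa(m,n)\jb{x-y}^{-N}.
\]
The numbers $L_1$, $C$ and $\|\Omega^{\pm1}\|_{s+1}$ are bounded in terms
of $d$, $s$ and $M$.
\end{proposition}

\begin{proof}
Let $L\geq1$. Put $\delta=\jb\xi-\jb\eta$ and $\Sigma=\jb\xi+\jb\eta$, so
that $|\xi|^2-|\eta|^2=\delta\Sigma$. Define
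\[
\Pi A=\phi(\delta/L)\circ A,\qquad
\Gamma A=\frac{2(1-\phi(\delta/L))}{\delta\Sigma}\circ A.
\]
Then
\begin{equation}\label{eq:homol}
[H_0,\Gamma A]=A-\Pi A.
\end{equation}
The derivatives of positive order of $\delta$ and $\Sigma$ are bounded.
Thus the first multiplier and its derivatives are $O(1)$, and the second
multiplier and its derivatives are $O((L+|\delta|)^{-1}\Sigma^{-1})$,
uniformly in $L$. By \eqref{eq:schur},
\begin{equation}\label{eq:gamma}
|(\Gamma A)_{mn}(x,y)|\lesssim
\frac{\|A\|_s\,\jb{m-n}^{-s}\jb{x-y}^{-N}}{(L+||m|-|n||)(\jb m+\jb n)}.
\end{equation}
In particular,
\begin{equation}\label{eq:gain}
\|\Pi A\|_s\lesssim\|A\|_s,\qquad\|\Gamma A\|_{s+1}\lesssim L^{-1}\|A\|_s.
\end{equation}
Also, $(\Pi A)_{mn}=0$ unless $||m|-|n||\leq L_1:=L+1+2\sqrt d$. So $\Pi A$
is bounded on $L^2$, by \eqref{eq:rate} and Schur's test. Since
$\jb m/\jb n\lesssim1+||m|-|n||$, the bound \eqref{eq:gamma} and Schur's
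test show that $\Gamma A$ is bounded on $H^1$.

Consider the equation
\begin{equation}\label{eq:fixed}
A=V-V\,\Gamma A+(\Gamma A)(\Pi A).
\end{equation}
By \eqref{eq:prod} and \eqref{eq:gain}, the bilinear maps
$(A,A')\mapsto A\,\Gamma A'$ and $(A,A')\mapsto(\Gamma A)(\Pi A')$ have norm
$O(1/L)$ on $\cA^s$. Take $L$ to be a large multiple of $1+M$. The
right-hand side of \eqref{eq:fixed} is then a contraction of the ball
$\|A\|_s\leq2\|V\|_s$. Let $A$ be its fixed point, and set
\[
\Omega=I-\Gamma A,\qquad B=\Pi A.
\]
If the multiple is large enough, the Neumann series for $\Omega^{-1}$
converges in $\cA^{s+1}$. By \eqref{eq:homol} and \eqref{eq:fixed},
\[
(H_0+V)\Omega-\Omega(H_0+B)=-A+V-V\,\Gamma A+(\Gamma A)(\Pi A)=0.
\]
This identity holds on $\cS$, and hence for maps $H^2\to H^{-1}$. It shows
that $H$ extends the operator $\Omega(H_0+B)\Omega^{-1}$ with domain
$\Omega H^2$. After adding a large $\lambda>0$, the first operator is
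injective and the second is surjective. They are therefore equal.
\end{proof}

\section{A dispersive estimate for random flights}

Let $d\tau$ be the uniform probability measure on the simplex
\[
\Sigma_k=\{\tau\in[0,1]^{k+1}:\tau_0+\dots+\tau_k=1\}.
\]
A particle which has velocity $m_j$ during a fraction $\tau_j$ of the time
has mean velocity $\sum_j\tau_jm_j$. We study the distribution of this mean
when all initial velocities have weight one:
\[
\nu_k(E)=\sum_{m_0,\dots,m_k\in\Z^d}\ \prod_{j=1}^k\kappa(m_j,m_{j-1})
\int_{\Sigma_k}\one_E\Big(\sum_{j=0}^k\tau_jm_j\Big)\,d\tau.
\]

\begin{proposition}\label{pro:kin}
There is $C=C(d,s,L_1)$ such that $\nu_k(B(w,1))\leq C^{k+1}$ for all
$k\geq0$ and $w\in\rd$.
\end{proposition}

We first consider flights of unit speed. Below, $d\omega$ is the uniform
probability measure on $S^{d-1}$, and $S^0=\{-1,1\}$.

\begin{lemma}\label{lem:ball}
Let $k\geq1$. Let $\omega_0,\dots,\omega_k$ be a Markov chain on $S^{d-1}$,
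independent of $\tau\in\Sigma_k$, with $\omega_0$ uniform. Suppose that at
$\ell\geq1$ prescribed steps the chain restarts from the uniform
distribution. Suppose that at the other steps it follows an
$O(d)$-invariant kernel and moves by at most $1/(2k)$. Then
$\bar\omega=\sum_j\tau_j\omega_j$ satisfies
\[
\mathbb P(|\bar\omega|\leq\rho)\leq C_dk^{d+3}\rho^d,\qquad\rho>0.
\]
\end{lemma}

\begin{proof}
The restarts divide $\{0,\dots,k\}$ into consecutive blocks
$I_0,\dots,I_\ell$. Write
\[
\sigma_i=\sum_{j\in I_i}\tau_j,\qquad
\sigma_i^{-1}\sum_{j\in I_i}\tau_j\omega_j=a_i\theta_i,\qquad
\theta_i\in S^{d-1}.
\]
All directions in a block are within $1/2$ of the first one, so
$1/2\leq a_i\leq1$. The vector $\sigma$ has the Dirichlet distribution with
parameters $\#I_i$, and is independent of the ratios $\tau_j/\sigma_i$,
$j\in I_i$. By $O(d)$-invariance in each block, the $\theta_i$ are uniform,
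and $\sigma$, $(a_i)_i$, $\theta_0,\dots,\theta_\ell$ are independent.

We may assume $\rho\leq1/(4k+4)$. Some $i$ has $\sigma_i\geq1/(k+1)$. If
$|\bar\omega|\leq\rho$, taking the scalar product with $\theta_i$ shows that
$\theta_i\cdot\theta_j<0$ for some $j$. Fix such a pair $(i,j)$. Condition
on all the $a_l$, on $\theta_l$ for $l\neq i$, and on $\sigma_l$ for
$l\neq i,j$. This fixes $b=\sigma_i+\sigma_j$, and only $b\geq1/(k+1)$
matters. The ratio $\sigma_i/b$ has a beta density bounded by
$\#I_i+\#I_j-1\leq k$. So the conditional density of $\sigma_i$ is at most
$k(k+1)$.

Up to a fixed vector, $\bar\omega$ equals $F(\sigma_i,\theta_i)$, where
\[
F(u,\theta)=u(a_i\theta-a_j\theta_j).
\]
On the set $\{u\geq1/(k+1),\ \theta\cdot\theta_j<0\}$ the Jacobian of $F$ is
\[
(ua_i)^{d-1}(a_i-a_j\,\theta\cdot\theta_j)\geq2^{-d}(k+1)^{1-d}.
\]
On this set $F$ does not vanish and is at most two-to-one, because a ray
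meets a sphere in at most two points. By the area formula, the pair $(i,j)$
contributes $O(k^{d+1}\rho^d)$ to the probability. There are $O(k^2)$ pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:kin}]
The case $k=0$ is clear, so let $k\geq1$. Fixed powers of $k$ can be
absorbed in $C^{k+1}$. Replace each sum over $m_j$ by an integral over
$\xi_j\in\rd$. This costs a factor $C^{k+1}$, changes $L_1$ into
$L_2=L_1+2\sqrt d$, and enlarges the radius of the ball to $1+\sqrt d$.

Put $\eta=s-(d-1)\in(0,s]$ and $K_0=C_0k^{2s/\eta}$. Choose $C_0$ so that
$K_0\geq2kL_2$ and $K_0^{\eta/2}\geq(2k)^s$. By \eqref{eq:rate}, the region
$|\xi_0|\leq K_0$ contributes at most $C^{k+1}K_0^d$, which is acceptable.

Now let $K=2^iK_0$, $i\geq0$, and consider the region $K\leq|\xi_0|\leq2K$.
Write $\xi_j=r_j\omega_j$ with $\omega_j\in S^{d-1}$, and put $r=r_0$. Then
$|r_j-r|\leq kL_2\leq K/2$, so
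\[
|\xi_j-\xi_{j-1}|\geq\tfrac K2|\omega_j-\omega_{j-1}|,\qquad
\Big|\sum_j\tau_j\xi_j-r\bar\omega\Big|\leq kL_2.
\]
Integrate out $r_k,\dots,r_1$, each over an interval of length $2L_2$. The
contribution of the region is at most
\begin{equation}\label{eq:dyadic}
C^{k+1}\int_K^{2K}r^{d-1}\int\one_{\{|r\bar\omega-w|\leq Ck\}}
\prod_{j=1}^kq_K(\omega_j,\omega_{j-1})\,
d\omega_0\cdots d\omega_k\,d\tau\,dr,
\end{equation}
where $q_K(\omega,\omega')=K^{d-1}\jb{K(\omega-\omega')}^{-s}$. By the
choice of $K_0$,
\[
q_K\leq q_K\one_{\{|\omega-\omega'|\leq1/(2k)\}}+K^{-\eta/2}.
\]
The first summand is an $O(d)$-invariant Markov kernel multiplied by a
constant, and this constant is bounded because $s>d-1$. Expanding the
product, we bound \eqref{eq:dyadic} by $2^k$ terms of the form
$C^{k+1}K^{-\ell\eta/2}J$. Here
\[
J=\int_K^{2K}\mathbb P(|r\bar\omega-w|\leq Ck)\,r^{d-1}dr
\]
is computed for a chain as in Lemma \ref{lem:ball}, with $\ell\geq0$
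restarts. The law of $\bar\omega$ is $O(d)$-invariant, so polar coordinates
give
\[
J=c_d\,\mathbb E\,\Big|\big\{v\in\rd:\ K\leq|v|\leq2K,\
|\bar\omega|v\in B(w,Ck)\big\}\Big|.
\]

If $\ell=0$, then $1/2\leq|\bar\omega|\leq1$, and
\[
J\lesssim\big|B(w,Ck)\cap\{K/2\leq|v|\leq2K\}\big|.
\]
The sum of these quantities over $K$ is $O(k^d)$. If $\ell\geq1$, Lemma
\ref{lem:ball} gives
\[
J\lesssim k^d\,\mathbb E\min\{K^d,|\bar\omega|^{-d}\}\lesssim k^{2d+3}\log K.
\]
Since $K^{-\eta/2}\log K$ is summable over dyadic $K$, the proof is complete.
\end{proof}

\section{Almost diagonalization of the propagator}\label{sec:prop}

Let $B$ be as in Proposition \ref{pro:normal} and put
$U_B(t)=e^{-it(H_0+B)}$.

\begin{proposition}\label{pro:diag}
For $0<|t|\leq T$ there are functions $G_t^{mn}\geq0$ on $\rd$ such that
\[
|P_mU_B(t)f|\leq\sum_nG_t^{mn}*|P_nf|,\qquad f\in L^2(\rd),
\]
and
\begin{gather}
\sup_n\sum_m\|G_t^{mn}\|_{L^1}+\sup_m\sum_n\|G_t^{mn}\|_{L^1}\leq C,
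\label{eq:G1}\\
\sup_{x\in\rd}\sum_{m,n}G_t^{mn}(x)\leq C|t|^{-d}.\label{eq:G2}
\end{gather}
The constant depends only on $d$, $s$, $M$ and $T$.
\end{proposition}

\begin{proof}
Since $B$ is bounded on $L^2$, we have the Dyson expansion
\[
U_B(t)=\sum_{k\geq0}\frac{(-it)^k}{k!}\int_{\Sigma_k}
U_0(t\tau_k)BU_0(t\tau_{k-1})\cdots BU_0(t\tau_0)\,d\tau.
\]
Take $\widetilde\psi\in C^\infty_c$ equal to $1$ on the support of $\psi$,
and put $E_m(u)=U_0(u)\widetilde\psi(D-m)$. Then $P_mU_0(u)=E_m(u)P_m$. By
Galilean invariance, the kernel of $E_m(u)$ is $O(\jb{x-y-um}^{-N})$ for
$|u|\leq T$. Inserting $I=\sum_lP_l^2$ to the right of each $B$, we obtain
\begin{multline*}
P_{m_k}U_0(t\tau_k)B\cdots BU_0(t\tau_0)\\
=\sum_{m_0,\dots,m_{k-1}}E_{m_k}(t\tau_k)B_{m_km_{k-1}}\cdots
B_{m_1m_0}E_{m_0}(t\tau_0)P_{m_0}.
\end{multline*}
As $\jb\cdot^{-N}*\jb\cdot^{-N}\lesssim\jb\cdot^{-N}$, we may therefore take
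\[
G_t^{mn}(x)=\sum_{k\geq0}\frac{C^{k+1}|t|^k}{k!}
\sum_{\substack{m_0,\dots,m_k\\ m_0=n,\ m_k=m}}
\prod_{j=1}^k\kappa(m_j,m_{j-1})
\int_{\Sigma_k}\Big\langle x-t\sum_j\tau_jm_j\Big\rangle^{-N}d\tau.
\]
Estimate \eqref{eq:G1} follows from \eqref{eq:rate}. By Proposition
\ref{pro:kin},
\[
\int\jb{x-tv}^{-N}d\nu_k(v)\leq C_TC^{k+1}\int\jb{x-tv}^{-N}dv
\leq C_T'C^{k+1}|t|^{-d}.
\]
Summing over $k$ gives \eqref{eq:G2}.
\end{proof}

\section{Proof of the positive results}

\subsection{Proof of Theorem \ref{thm1}}
By Proposition \ref{pro:normal}, $-iH$ generates the group
$U(t)=\Omega U_B(t)\Omega^{-1}$, and $\Omega^{\pm1}$ are bounded on all the
spaces $W^{p,q}$. Consider the positive operator
\[
(F_n)_n\mapsto\Big(\sum_nG_t^{mn}*F_n\Big)_m.
\]
By \eqref{eq:G1} it is bounded on $L^r(\ell^r)$ for $1\leq r\leq\infty$. By
\eqref{eq:G2} it maps $L^1(\ell^\infty)$ to $L^\infty(\ell^1)$ with norm
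$O(|t|^{-d})$. Interpolation, which for a positive kernel reduces to
H\"older's inequality, gives the norm $O(|t|^{-d(1/p-1/q)})$ from
$L^p(\ell^q)$ to $L^q(\ell^p)$. This proves \eqref{eq:amalgam}, and
\eqref{R} follows from \eqref{eq:transf}.

In particular, $U(\pm1)$ maps $L^1$ to $L^\infty$. To get the rate in
\eqref{D}, let $\lambda=|t|^{1/2}$. A dilation conjugates $U(t)$ to the
propagator at time $\pm1$ for the potential
$V^\lambda(x)=\lambda^2V(\lambda x)$. Take a real even window
$g\in C_c^\infty$, and a second window equal to $1$ on the supports of all
the functions $g(\cdot/\lambda)$, $\lambda\leq\sqrt T$. The convolution
theorem gives
\begin{align*}
|\cV_gV^\lambda(x,\xi)|&\lesssim\lambda^{2-d}\|V\|_{M^\infty_s}
\int\jb{(\xi-\zeta)/\lambda}^{-s}|\widehat g(\zeta)|\,d\zeta\\
&\lesssim\lambda^{2-d+s}\|V\|_{M^\infty_s}\jb\xi^{-s},
\end{align*}
where we used $s<d$. Thus the potentials $V^\lambda$ are uniformly bounded
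in $M^\infty_s$, and $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}$.
Interpolation with the $L^2$ bound yields \eqref{D}. \qed

\subsection{Interpolation in the potential}
We now use the fact that Theorem \ref{thm1} allows complex potentials.

\begin{lemma}\label{lem:interp}
Let $1<p<2$, $\theta=\frac2p-1$ and $s_1>d-1$. Let $V_z(x)$ be bounded and
measurable on $\{0\leq\operatorname{Re}z\leq1\}\times\rd$, continuous in
$z$, and holomorphic in $z$ in the open strip. Suppose that
\begin{align*}
\|e^{-it(H_0+V_z)}\|_{L^2\to L^2}&\leq M&&
(\operatorname{Re}z=0,\ |t|\leq T),\\
\|V_z\|_{M^\infty_{s_1}}&\leq M&&(\operatorname{Re}z=1).
\end{align*}
Then the propagator for $V_\theta$ satisfies \eqref{R} and \eqref{D} for
$0<|t|\leq T$, with a constant depending only on $d,p,s_1,M,T,\varphi$.
\end{lemma}

\begin{proof}
Put $U_z(t)=e^{-it(H_0+V_z)}$. By the Dyson series and dominated
convergence, $\jb{U_z(t)f,h}$ is bounded and continuous on the strip and
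holomorphic inside, for $f,h\in L^2$. On $\operatorname{Re}z=1$, Theorem
\ref{thm1} gives (R$_1$) and (D$_1$) with uniform constants. Apply Stein's
interpolation theorem \cite{S} to the families $\cF\varphi U_z(t)$ and
$U_z(t)$.
\end{proof}

Note also that \eqref{R} and \eqref{D}, with a fixed constant, are
preserved under strong limits of operators on $L^2$.

\subsection{Proof of Theorem \ref{thm2}(a)}
For $p=1$ use $\cB^s_1\subset M^\infty_s$. For $p>1$ let $\theta=1/r$,
$\eps=s-s_p>0$ and $h_j=2^{js}\Delta_jV$. The $L^r$ norms of the $h_j$ on
unit balls are uniformly bounded. Bernstein's inequality gives
$\|h_j\|_{L^\infty}\lesssim2^{jd\theta}$. Let $\widetilde\Delta_j$ be
enlarged projections, with $\widetilde\Delta_j\Delta_j=\Delta_j$, and set
\[
V_z=\sum_{j=0}^J2^{-j(\eps+(d-1)z)}\,
\widetilde\Delta_j\big(|h_j|^{rz}\operatorname{sgn}h_j\big).
\]
Then $V_\theta=\sum_{j\leq J}\Delta_jV$. On $\operatorname{Re}z=0$ we have
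$\|V_z\|_{L^\infty}\lesssim1$. On $\operatorname{Re}z=1$ the functions
$|h_j|^{rz}$ have uniformly bounded $L^1$ norms on unit balls, so $V_z$ is
bounded in $\cB_1^{d-1+\eps}\subset M^\infty_{d-1+\eps}$. Lemma
\ref{lem:interp} thus gives both estimates for $V_\theta$, uniformly in $J$.

It remains to let $J\to\infty$. We have
$\|\Delta_jV\|_{L^\infty}\lesssim2^{j(1-\eps)}$. For $j\geq1$, $\Delta_jV$
is therefore the divergence of a vector field of size $O(2^{-j\eps})$, and
it satisfies the bound \eqref{eq:form} with constant $O(2^{-j\eps})$. Hence
$H$ is a well-defined self-adjoint form sum, and it is the norm resolvent
limit of the truncated Hamiltonians. Their propagators converge strongly to
$U(t)$. \qed

\subsection{Proof of Theorem \ref{thm3}(a)}
We need $L^2$ bounds for complex potentials slightly more singular than
\eqref{eq:coul}. They come from a smoothing estimate in the sense of Kato
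\cite{K}. Constants may now depend on the separation of $\Lambda$.

\begin{lemma}\label{lem:smooth}
Let $V\in L^\infty(\R^3)$ be complex-valued, with
$|V|\leq M\varrho^{-11/10}$. Then
\[
\sup_{|t|\leq T}\|U(t)f\|_{L^2}
+\|\varrho^{-11/20}U(t)f\|_{L^2([-T,T]\times\R^3)}
\leq C(M,T)\|f\|_{L^2}.
\]
If $V,V'$ are two real potentials of this kind, their propagators satisfy
\begin{equation}\label{eq:diff}
\sup_{|t|\leq T}\|U(t)-U'(t)\|_{L^2\to L^2}\leq
C(M,T)\|\varrho^{11/10}(V-V')\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $\mu\geq2$,
\begin{equation}\label{eq:bumps}
\int_0^1\int_{\{\varrho\leq1/\mu\}}|U_0(t)f|^2\,dx\,dt
\lesssim\mu^{-6/5}\|f\|_{L^2}^2.
\end{equation}
Choose $h\in\cS$ with $h\geq\one_{B(0,1)}$ and $\widehat h$ compactly
supported. The weight $w(x)=\sum_{a\in\Lambda}h(\mu(x-a))$ dominates
$\one_{\{\varrho\leq1/\mu\}}$, and its spectrum lies in $B(0,C\mu)$. By
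almost orthogonality, it suffices to estimate $\iint w|U_0(t)f|^2$ when
$\widehat f$ is supported in a cube of side $\mu$. Let $v$ be its center.

The convolution kernel of $U_0(t)$, smoothly localized to that cube, is
bounded by
\[
C\mu^3(1+\mu^2|t|)^{-3/2}\jb{(x-tv)/R}^{-4},\qquad R=\mu^{-1}+\mu|t|.
\]
Since $\Lambda$ is separated, for every $x_0$ we have
\[
\int w(x)\jb{(x-x_0)/R}^{-4}dx\lesssim\mu^{-3}(1+R)^3.
\]
Apply the $TT^*$ argument and Schur's test, with test function $w^{1/2}$,
on a time interval $I$. This gives
\begin{align*}
\int_I\int w|U_0(t)f|^2&\lesssim\|f\|_{L^2}^2
\int_0^{|I|}\frac{(1+\mu t)^3}{(1+\mu^2t)^{3/2}}\,dt\\
&\lesssim(\mu^{-2}+|I|^{5/2})\|f\|_{L^2}^2.
\end{align*}
Summing over intervals of length $\mu^{-4/5}$ proves \eqref{eq:bumps}.

Let $q=21/10$ and $\beta=11/20$. By \eqref{eq:bumps} and unitarity,
\[
\|\one_{\{\varrho\leq1/\mu\}}U_0(t)f\|_{L^q([0,1];L^2)}
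\lesssim\mu^{-4/7}\|f\|_{L^2}.
\]
Since $\beta<4/7$, a dyadic sum shows that $\varrho^{-\beta}U_0(t)$ maps
$L^2$ to $L^q([0,1];L^2)$. As $q'<q$, duality and the Christ--Kiselev lemma
\cite{CK} give the corresponding retarded estimate. For $u=U(t)f$ on
$I=[0,t_0]$, $t_0\leq1$, Duhamel's formula then yields
\begin{align*}
\|u\|_{L^\infty_IL^2}+\|\varrho^{-\beta}u\|_{L^q_IL^2}
&\lesssim\|f\|_{L^2}+\|\varrho^\beta Vu\|_{L^{q'}_IL^2}\\
&\lesssim\|f\|_{L^2}+Mt_0^{1-2/q}\|\varrho^{-\beta}u\|_{L^q_IL^2}.
\end{align*}
The first line shows that the left-hand side is finite, since $V$ is
bounded. For small $t_0=t_0(M)$ we absorb the last term. Iteration and time
reversal prove the first assertion. Estimate \eqref{eq:diff} follows from
the Cauchy--Schwarz inequality in
\[
\jb{(U(t)-U'(t))f,f'}=-i\int_0^t\jb{(V-V')U(u)f,U'(u-t)f'}\,du.\qedhere
\]
\end{proof}

Hardy's inequality gives $\|\varrho^{-1}f\|_{L^2}\lesssim\|f\|_{H^1}$. So a
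real potential with $|V|\leq M\varrho^{-1}$ defines a self-adjoint operator
on $H^2$. Its propagator is the strong limit of those obtained by cutting
$V$ off near $\Lambda$. In particular, \eqref{eq:diff} extends to such
potentials.

Now let $V$ satisfy \eqref{eq:coul}. A dyadic partition of unity around each
point of $\Lambda$ gives $V=\sum_{j\geq0}v_j$, where $\varrho\asymp2^{-j}$
on the support of $v_j$, and $|\partial^\alpha v_j|\lesssim2^{j(1+|\alpha|)}$
for $|\alpha|\leq3$. The support meets each unit ball in a set of measure
$O(2^{-3j})$, so integration by parts gives
\[
|\cV_gv_j(x,\xi)|\lesssim2^{-2j}\jb{2^{-j}\xi}^{-3}.
\]
For $1<p<2$ and $\theta=\frac2p-1$, set
\[
V_z=\sum_{j=0}^J2^{j(\theta-z)/10}v_j.
\]
On $\operatorname{Re}z=1$ this is bounded in $M^\infty_{2+(1-\theta)/10}$.
On $\operatorname{Re}z=0$ we have $|V_z|\lesssim\varrho^{-11/10}$. Both
bounds are uniform in $J$. Apply Lemmas \ref{lem:smooth} and
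\ref{lem:interp}, and let $J\to\infty$. The case $p=2$ follows from
unitarity. \qed

\section{Counterexamples}

\subsection{A time-dependent lens}
For a bounded real potential $Q(t,y)$ on $[0,1]\times\R^{d'}$, let
$\cU_Q(t,u)$ be its unitary propagator, and put $\cU_Q=\cU_Q(1,0)$.

\begin{lemma}\label{lem:lens}
Let $d'\geq1$ and $0<s\leq d'$. Put $I_\mu=\mu^{d'-s}$ if $s<d'$, and
$I_\mu=\log\mu$ if $s=d'$. There are $c,C>0$ with the following property.
For $0<\eps\leq c$ and $\mu\geq\mu_0(\eps)$, there is a real
$Q\in C_c^\infty((0,1)\times\R^{d'})$ with
$\sup_t\|Q(t,\cdot)\|_{C^s}\leq C\eps$ such that
\[
|\cU_Qf_\mu(x)|\geq c\eps I_\mu\|f_\mu\|_{L^1}\quad\text{for }|x|\leq c/\mu,
\qquad\text{where } f_\mu(y)=\mu^{d'}\phi(\mu y/c).
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(0,1)$ with $\chi\geq0$ and $\chi\not\equiv0$. Set
\[
Q(t,z)=\eps\chi(t)a(z)\cos\Theta,\qquad a(z)=\jb z^{-s}\phi(z/\mu),\qquad
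\Theta=\frac{|z|^2}{2t(1-t)}.
\]
We have $|\partial_z^\alpha Q|\leq C_\alpha\eps\jb z^{|\alpha|-s}$, which
gives the $C^s$ bound. Also $\|a\|_{L^2}^2\leq\|a\|_{L^1}\asymp I_\mu$.
Applying Duhamel's formula twice,
\begin{align*}
\cU_Q={}&U_0(1)-i\int_0^1U_0(1-t)Q(t)U_0(t)\,dt\\
&-\iint_{0<u<t<1}U_0(1-t)Q(t)\,\cU_Q(t,u)\,Q(u)U_0(u)\,du\,dt.
\end{align*}
The first term has a bounded kernel. The last one factors as
$L^1\to L^\infty\to L^2\to L^2\to L^1\to L^\infty$, so its kernel is
$O(\eps^2\|a\|_{L^2}^2)=O(\eps^2I_\mu)$.

In the middle term, for $|x|,|y|\leq c/\mu$ and $(t,z)$ in the support of
$Q$, the phase is
\[
\frac{|x-z|^2}{2(1-t)}+\frac{|z-y|^2}{2t}=\Theta+O(c).
\]
Now $e^{i\Theta}\cos\Theta=\frac12(1+e^{2i\Theta})$. Integration by parts
away from the origin gives $\int ae^{2i\Theta}dz=O(1)$, uniformly in $\mu$.
Hence, for $|x|,|y|\leq c/\mu$, the kernel of $\cU_Q$ equals
\[
c_0\,\eps\|a\|_{L^1}\big(1+O(c)+O(\eps)\big)+O(1),
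\]
with a fixed constant $c_0\neq0$. Take $c$ small and then $\mu$ large.
\end{proof}

\subsection{Fast particles}
Write $x=(x',x_d)$, and from now on let $d'=d-1$. For $F\in\cS(\rd)$ and
$\lambda>0$ put
\[
F_\lambda(x)=e^{i\lambda x_d+i\lambda^2/2}F(x+\lambda e_d),
\]
so that $\|F_\lambda\|_{L^p}=\|F\|_{L^p}$. Let $T_Q=\cU_Q\otimes U_0(1)$,
where the first factor acts in $x'$ and the second in $x_d$.

\begin{lemma}\label{lem:fast}
Let $V_\lambda$ be real potentials, uniformly bounded in $C^1(\rd)$, with
propagators $U_\lambda(t)$. Suppose that, as $\lambda\to\infty$,
\begin{equation}\label{eq:moving}
V_\lambda(x-\lambda(1-t)e_d)\to Q(t,x')\quad
\text{in distributions on }(0,1)\times\rd.
\end{equation}
Then $e^{-i\lambda x_d}U_\lambda(1)F_\lambda\to T_QF$ weakly in $H^1$.
\end{lemma}

\begin{proof}
Write
\[
U_\lambda(t)F_\lambda(x)=e^{i\lambda x_d+i\lambda^2(1-t)/2}\,
w_\lambda(t,x+\lambda(1-t)e_d).
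\]
Then $w_\lambda(0)=F$, and $w_\lambda$ solves the Schr\"odinger equation
with the potential on the left of \eqref{eq:moving}. So $w_\lambda$ is
bounded in $L^\infty_tH^1$, and $\partial_tw_\lambda$ is bounded in
$L^\infty_tH^{-1}$. The family is therefore relatively compact in
$C([0,1];L^2_{\rm loc})$. The potentials converge weak-$*$ in $L^\infty$,
so every limit solves the equation with potential $Q(t,x')$ and datum $F$.
Conservation of the $L^2$ norm shows that this solution is unique in
$L^\infty_tH^1$. Its value at $t=1$ is $T_QF$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(b)}
Let $X$ be either $L^{p'}(B(0,1))$ or the space $L^q(S^{d-1})$ in the
statement. Take $Q$ and $f_\mu$ from Lemma \ref{lem:lens}. We claim that
there is $F\in\cS(\rd)\setminus\{0\}$ with
\begin{equation}\label{eq:lower}
\|T_QF\|_X\gtrsim\eps I_\mu\,\mu^{-2(d-1)/p'}\|F\|_{L^p}.
\end{equation}
Take $F=f_\mu\otimes h$, and note that
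$\|f_\mu\|_{L^p}\asymp\mu^{(d-1)/p'}$. In the first case, define $h$ by
$U_0(1)h=\phi$; then \eqref{eq:lower} is immediate. In the second case,
define $h$ by $U_0(1)h(x_d)=\phi(\mu^2(x_d-1))$. The formula for the free
kernel gives $|h(y)|\lesssim\mu^{-2}\jb{y/\mu^2}^{-2}$, so
$\|h\|_{L^p}\lesssim\mu^{-2/p'}$. On the cap of $S^{d-1}$ around $e_d$ where
$|x'|\leq c/\mu$, we have $|T_QF|\gtrsim\eps I_\mu$. As
$(d-1)/q=(d+1)/p'$, we obtain \eqref{eq:lower} again. Under our assumptions
on $s$, the factor $I_\mu\mu^{-2(d-1)/p'}$ tends to infinity with $\mu$.

Let $\mathcal Y$ be the closure in $C^s$ of the real functions in
$C_c^\infty(\rd)$. Let $\mathcal Y_M$ be the set of $V\in\mathcal Y$ such
that $\|U(1)f\|_X\leq M\|f\|_{L^p}$ for all $f\in\cS$. This makes sense
because $U(1)f\in H^2$. By the compactness of the local Sobolev embedding
and of the trace, and by Fatou's lemma, $\|\cdot\|_X$ is lower
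semicontinuous along weakly convergent sequences in $H^1$. If the potentials
converge uniformly, then $U(1)f$ converges in $L^2$ and stays bounded in
$H^2$. So $\mathcal Y_M$ is closed.

Suppose that $\mathcal Y_M$ contains a ball. We may take its center $V_0$
in $C_c^\infty$. Put
\[
V_\lambda(x)=V_0(x)+Q(1+x_d/\lambda,x').
\]
For fixed $\mu$, we have
$\limsup_{\lambda\to\infty}\|V_\lambda-V_0\|_{C^s}\leq C\eps$, with $C$
independent of $\mu$. Fix $\eps$ so small that, for each large $\mu$,
$V_\lambda\in\mathcal Y_M$ when $\lambda$ is large. Condition
\eqref{eq:moving} holds, so Lemma \ref{lem:fast} gives
$\|T_QF\|_X\leq M\|F\|_{L^p}$. For large $\mu$ this contradicts
\eqref{eq:lower}.

By Baire's theorem, the potentials for which $U(1):L^p\to X$ is unbounded
form a residual subset of $\mathcal Y$. The residual sets for the two
choices of $X$ intersect. Finally, \eqref{D} implies boundedness into
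$L^{p'}(B(0,1))$, and so does \eqref{R} by the Hausdorff--Young inequality.
\qed

\subsection{Proof of Theorem \ref{thm3}(b)}
Let $\omega=(\sqrt2,\sqrt3)$ and
\[
\Lambda=\{(l+j\omega,j):l\in\Z^2,\ j\in\Z\}.
\]
Let $\mathcal Z_M$ be the set of real sequences $Z\in c_0(\Lambda)$ for
which $U(1):L^1\to L^\infty(B(0,1))$ has norm at most $M$. It is closed by
\eqref{eq:diff}. By Baire's theorem, it suffices to show that it contains
no ball centered at a finitely supported sequence $Z^0$.

Suppose that it does. Take $Q$ from Lemma \ref{lem:lens} with $d'=s=2$, and
put $b=(1-\Delta_{x'})Q$. Then $|b|\leq C\eps$, uniformly in $\mu$. Regard
$b$ and $Q$ as functions of $(t,x)$ which are independent of $x_3$. Since
$Y$ is the kernel of $(1-\Delta)^{-1}$, we have $Y*b=Q$, with convolution
in $x$. For a small fixed $\eps$, the finitely supported sequences
\[
Z^\lambda_a=Z^0_a+b(1+a_3/\lambda,a')
\]
belong to $\mathcal Z_M$ for all $\lambda>0$ and all large $\mu$.

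Let $Y^\delta=(1-\phi(\cdot/\delta))Y$ and
$V^\delta_\lambda=\sum_aZ^\lambda_aY^\delta(\cdot-a)$. For fixed small
$\delta>0$ these potentials are uniformly bounded in $C^1$. We check that
they satisfy \eqref{eq:moving} with limit $Q^\delta=Y^\delta*b$.

Let $\Phi(t,x)$ be a test function and $\Psi=Y^\delta*\Phi$. Pair $\Phi$
with the left-hand side of \eqref{eq:moving}. The contribution of $Z^0$
tends to zero. In the remaining $O(\lambda)$ terms substitute
$u=a_3+\lambda(1-t)$. Their sum is
\[
\frac1\lambda\sum_{a\in\Lambda}b(1+a_3/\lambda,a')
\int_\R\Psi(1+a_3/\lambda,a',u)\,du+O(1/\lambda).
\]
By Weyl's theorem, $j\omega$ is equidistributed modulo $\Z^2$. So this sum
converges to $\iint b\Psi\,dt\,dx=\iint Q^\delta\Phi\,dt\,dx$, as required.

Thus Lemma \ref{lem:fast} applies to $V_\lambda^\delta$. Let $U_\lambda(t)$
be the propagator for the untruncated potential $V_{Z^\lambda}$. By
\eqref{eq:diff}, the truncation changes $U_\lambda(1)$ by
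$O(\delta^{1/10})$ in the $L^2$ operator norm, uniformly in $\lambda$. Also
$Q^\delta\to Q$ uniformly as $\delta\to0$. Consequently
\[
e^{-i\lambda x_3}U_\lambda(1)F_\lambda\to T_QF\quad\text{weakly in }L^2,
\]
and so $\|T_QF\|_{L^\infty(B(0,1))}\leq M\|F\|_{L^1}$. By \eqref{eq:lower}
with $p=1$, this forces $\eps\log\mu\lesssim M$, which is false for large
$\mu$. \qed

\end{document}
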